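\documentclass[10pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nf}{\mathcal{N}_{\!f}}
\newcommand{\nue}{\nu_{\mathrm e}}
\newcommand{\nuo}{\nu_{\mathrm o}}
\newcommand{\jb}{\bar\jmath}
\begin{document}

\title{\bf Local Dephasing Creates Permanent Long-Range Entanglement from Product States in a Fermionic Lattice: Optimal Concurrence and Exact Entanglement Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{Abstract}

We study a mirror-symmetric fermionic chain of $N=2M-1$ sites whose central site is measured at random times. This protocol is known to stabilize entanglement between mirror sites when all fermions start in even-parity orbitals. We show that such initial states already contain the final entanglement to within one ebit, and we determine how much the protocol can create from an unentangled state. At late times, $m$ mirror pairs cannot all have concurrence above $\max\{1/2,\,1-m/M\}$. We attain this limit to any accuracy, starting from a product state, in a chain that is uniform except for four bonds whose strengths do not depend on $N$. A finite fraction of the sites then forms nearly perfect Bell pairs in polynomial time and keeps them forever. We also compute the late-time entanglement cost between the two halves in every symmetry sector, whenever the odd-parity fermions form a Slater determinant. For $\Nf$ fermions with conserved charge $\lambda$ it is exactly $[\Nf(N-\Nf)+\lambda(\lambda-1)]/(N+1)$ ebits, which equals the variance of the left--right particle imbalance. In particular, the uniform chain turns a symmetric half-filled product state into a state with $(N-1)/4$ ebits. All results are derived analytically.

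\subsection*{1. Introduction}

Entanglement between distant parts of a lattice is limited in two ways. Monogamy restricts how a site can share it with the other sites \cite{Coffman}, and in typical low-energy states the pairwise concurrence has a very short range \cite{Osterloh}. Distant pairs can be entangled by attaching them weakly to a chain \cite{Venuti}, or by unitary evolution with engineered couplings \cite{DiFranco,Alkurtass}. In the latter case the pairs appear only at particular times.

Open dynamics can make such entanglement stationary. Nested Bell pairs have been obtained from pump and loss at the center of a chain \cite{Dutta20}, from local dissipative pairing \cite{Pocklington}, and from measurement with feedback \cite{Agarwal}. Timed local pulses produce them in a time linear in the length \cite{Dutta24}. These schemes inject or remove excitations. Pure dephasing is a weaker tool, since it conserves the particle number and never lowers the entropy. Schmolke and Lutz showed that dephasing a single site can nevertheless entangle the ends of a chain, starting from a product state \cite{Schmolke}. In their setting the concurrence oscillates, and the amplitude of the surviving mode falls as $1/N$.

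Our starting point is the work of Saha, Das, and Rakshit \cite{Saha} on an odd fermionic chain with a measured central site. They found that $\Nf$ fermions placed in even-parity orbitals relax to a state in which each mirror pair has concurrence $2\Nf/(N+1)$. They proved uniqueness of this state for one particle and checked the many-particle case numerically. They also observed that the correlations are inherited from the conserved parity. This leaves two questions. Can the same measurement \emph{create} strong and permanent long-range entanglement when there is none initially? And how much entanglement does the late-time state contain in total?

We answer the first question with an upper bound on the concurrence and a chain that attains it (Theorems~\ref{th:bound} and \ref{th:attain}). For example, one percent of the sites can form mirror pairs with concurrence arbitrarily close to $0.99$, however long the chain is. Only the central measurement is used, with no feedback, pulses, or particle exchange. The construction keeps the odd-parity modes off resonance while the even-parity modes equilibrate. A related protection of the antisymmetric state of two spins was studied in Ref.~\cite{Wendenbaum}. Here an extensive number of modes must be protected at once, although the level spacing closes with $N$.

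We answer the second question with an exact formula for the entanglement cost (Theorem~\ref{th:cost}). Strong symmetries are known to enforce entanglement in maximally mixed stationary states \cite{Li,Moharramipour}, and exact, subextensive costs were found for a class of such states in Ref.~\cite{Sahu}. The cost found here is extensive. Its evaluation needs some care, because for fermionic modes neither additivity \cite{Salek} nor the optimality of Gaussian decompositions \cite{Adesso} can be assumed.

Sec.~2 defines the protocol, and Sec.~3 recalls its strong symmetry. Sec.~4 gives the late-time state for any initial state. Sec.~5 bounds the pairwise entanglement that can be created, and Sec.~6 attains the bound. Sec.~7 treats the entanglement between the two halves, and Sec.~8 concludes. The longer proofs are in Appendices A--E.

\subsection*{2. Measurement Protocol and Open Quantum Description}

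The chain has $N=2M-1$ sites. Its center is $c=M$, and the mirror image of site $j$ is $\jb=N+1-j$. The Hamiltonian is
\begin{equation}
\hat H=-\sum_{i=1}^{N-1}J_i\big(\hat f_i^\dagger\hat f_{i+1}+\hat f_{i+1}^\dagger\hat f_i\big)+\sum_{i=1}^N V_i\,\hat n_i,
\qquad J_i=J_{N-i}>0,\quad V_i=V_{N+1-i}.
\label{eq:H}
\end{equation}
The uniform chain of Ref.~\cite{Saha} has $J_i=1$ and $V_i=0$. The occupation $\hat n_c$ is measured at Poisson-distributed times with rate $\gamma>0$, and the outcomes are discarded. The averaged state obeys \cite{Saha}
\begin{equation}
\frac{d\hat\rho}{dt}=-i[\hat H,\hat\rho]-\gamma\,[\hat n_c,[\hat n_c,\hat\rho]].
\label{eq:Dyn}
\end{equation}
A white-noise potential on the central site gives the same equation.

All initial states are assumed to commute with the total particle number. The left half consists of the sites $1,\dots,c$, and the right half of the remaining sites. We call a state \emph{unentangled} if it is a mixture of products of a left state and a right state, each with a definite particle number. A \emph{Fock state} is a state with a definite occupation of every site.

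\subsection*{3. Strong Symmetry}

For $1\le j<M$ define the even-parity (bright) and odd-parity (dark) modes
\begin{equation}
\hat a_j=\frac{\hat f_j+\hat f_{\jb}}{\sqrt2},\qquad
\hat b_j=\frac{\hat f_j-\hat f_{\jb}}{\sqrt2},
\end{equation}
and set $\hat a_M=\hat f_c$. Then $\hat H=\hat H_++\hat H_-$, where
\begin{equation}
\hat H_+=-\sum_{i,j=1}^{M}(h_+)_{ij}\,\hat a_i^\dagger\hat a_j,\qquad
\hat H_-=-\sum_{i,j=1}^{M-1}(h_-)_{ij}\,\hat b_i^\dagger\hat b_j .
\end{equation}
The matrix $h_-$ is tridiagonal, with diagonal entries $-V_j$ and bonds $J_1,\dots,J_{M-2}$. The matrix $h_+$ is the same chain extended by the site $M$, which is attached by the bond $\sqrt2J_{M-1}$.

The measurement involves only $\hat a_M$. The bright and dark particle numbers $\hat\nu_{\mathrm e}$ and $\hat\nu_{\mathrm o}$ are therefore strong symmetries \cite{Buca}. Their difference is the charge used in Refs.~\cite{Dutta20,Saha},
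\begin{equation}
\hat{\mathcal Q}=\hat\nu_{\mathrm e}-\hat\nu_{\mathrm o}
=\hat n_c+\sum_{j<M}\big(\hat f_j^\dagger\hat f_{\jb}+\hat f_{\jb}^\dagger\hat f_j\big),
\label{eq:Q}
\end{equation}
whose eigenvalue we denote by $\lambda$.

We write the Fock space as $\mathcal F_+\otimes\mathcal F_-$, with the bright creation operators ordered first. Every operator in Eq.~\eqref{eq:Dyn} is even in the fermions, so the two factors evolve independently. The dark factor evolves unitarily.

\subsection*{4. Late-Time Multi-Particle State}

Let $\hat P_k$ project $\mathcal F_+$ onto the states with $k$ fermions, and let $d_k=\binom Mk$.

\begin{theorem}\label{th:limit}
For every chain \eqref{eq:H} and every initial state, $\|\hat\rho(t)-\hat\rho_\infty(t)\|_1\to0$ as $t\to\infty$, where
\begin{equation}
\hat\rho_\infty(t)=\sum_{k=0}^M\frac{\hat P_k}{d_k}\otimes e^{-i\hat H_-t}\,\hat\sigma_k\,e^{i\hat H_-t},
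\qquad \hat\sigma_k=\Tr_+\big[\hat P_k\,\hat\rho(0)\big].
\label{eq:limit}
\end{equation}
\end{theorem}

The proof is in Appendix A. For $\nuo=0$ the theorem establishes the many-particle steady state of Ref.~\cite{Saha}. The state \eqref{eq:limit} is generally not Gaussian, and we will not apply Wick's theorem to it.

Consider a mirror pair, and put $p_j=\langle\hat a_j^\dagger\hat a_j\rangle$ and $q_j=\langle\hat b_j^\dagger\hat b_j\rangle$. By number conservation, the reduced state of the pair has the single coherence $\langle\hat f_j^\dagger\hat f_{\jb}\rangle$. Its concurrence \cite{Wootters} is then
\begin{equation}
\mathcal C_j=2\max\Big\{0,\ |\langle\hat f_j^\dagger\hat f_{\jb}\rangle|-\sqrt{w_0w_2}\Big\},
\qquad
2\langle\hat f_j^\dagger\hat f_{\jb}\rangle=p_j-q_j+2i\,\mathrm{Im}\langle\hat b_j^\dagger\hat a_j\rangle .
\label{eq:conc}
\end{equation}
Here $w_0$ and $w_2$ are the probabilities that the pair holds zero and two fermions. They satisfy $w_0\le1-q_j$ and $w_2\le q_j$.

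In the state \eqref{eq:limit} we have $\langle\hat b_j^\dagger\hat a_j\rangle=0$, and all $p_j$ equal
\begin{equation}
p=\langle\hat\nu_{\mathrm e}\rangle/M .
\end{equation}
If $\nue$ is sharp, the bright and dark occupations are independent, and
\begin{equation}
\mathcal C_j=\max\Big\{0,\ |p-q_j|-2\sqrt{p(1-p)\,q_j(1-q_j)}\Big\}.
\label{eq:conc2}
\end{equation}
Setting $q_j=0$ recovers the value $2\Nf/(N+1)$ of Ref.~\cite{Saha}. Equation~\eqref{eq:conc2} also shows that a large charge is not necessary. It is enough that $q_j$ differs strongly from $p$ at the pair in question.

\subsection*{5. Limit on the Pairwise Entanglement Created by Dephasing}

An unentangled state has $\langle\hat f_j^\dagger\hat f_{\jb}\rangle=0$, so its mean charge lies between $0$ and $1$. This fact was noted in Ref.~\cite{Dutta24}, where pulses are used to raise the charge. Dephasing cannot raise it, and this leads to a trade-off between the number of pairs and their quality.

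\begin{theorem}\label{th:bound}
For every chain \eqref{eq:H}, every unentangled initial state, and every set $S$ of $m\ge1$ mirror pairs,
\begin{equation}
\limsup_{t\to\infty}\ \min_{j\in S}\mathcal C_j(t)\ \le\ \max\Big\{\frac12,\ 1-\frac mM\Big\}.
\label{eq:bound}
\end{equation}
\end{theorem}

\begin{proof}
The concurrence is continuous, so by Theorem~\ref{th:limit} it suffices to prove the bound for $\hat\rho_\infty(t)$. In this state $\mathcal C_j\le|p-q_j|$ by Eq.~\eqref{eq:conc}.

Define the extra number $q_M=\langle\hat{\mathcal Q}\rangle\in[0,1]$. Since $\sum_{j<M}q_j=\langle\hat\nu_{\mathrm o}\rangle=Mp-q_M$, the number $p$ is the mean of $q_1,\dots,q_M\in[0,1]$. This property and the values $|p-q_j|$ are unchanged if we replace $p$ by $1-p$ and every $q_j$ by $1-q_j$. We may therefore assume $p\ge1/2$.

Suppose that $|p-q_j|>1/2$ for all $j\in S$, since otherwise we are done. Then $q_j<p$ on $S$. If $\bar q$ is the mean of $q_j$ over $S$, then $Mp\le m\bar q+M-m$. Hence
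\[
\min_{j\in S}\mathcal C_j\le p-\bar q\le\Big(1-\frac mM\Big)(1-\bar q)\le1-\frac mM. \qedhere
\]
\end{proof}

\subsection*{6. Optimal Pairwise Entanglement from a Product State}

The proof of Theorem~\ref{th:bound} shows what is needed for equality. The dark modes of the chosen pairs must stay empty, and all other dark modes must stay full. At the same time, the bright fermions must spread over the whole chain. We now arrange this.

Choose an odd integer $K_1\ge1$, an integer $K_2\ge1$, an accuracy $0<\epsilon<1$, and any integer $\ell\ge3$. Set
\begin{equation}
m=K_2\ell,\qquad M=(K_1+K_2)\ell,\qquad g=\frac{\epsilon}{16\sqrt{K_1K_2}} .
\label{eq:param}
\end{equation}
Take $V_i=0$ and $J_i=1$, except for the four bonds
\begin{equation}
J_1=J_{N-1}=\sqrt2,\qquad J_m=J_{N-m}=g .
\label{eq:design}
\end{equation}
The chain thus consists of two arms of $m$ sites joined to a central core. The parameter $\ell$ sets its length, and $g$ does not depend on $\ell$. The initial state is the Fock state with a full core and empty arms,
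\begin{equation}
|\Psi(0)\rangle=|\underbrace{0\cdots0}_{m}\ \underbrace{1\cdots1}_{N-2m}\ \underbrace{0\cdots0}_{m}\rangle .
\label{eq:init}
\end{equation}

\begin{theorem}\label{th:attain}
There is an absolute constant $C_0$ such that, for the chain \eqref{eq:design} and the initial state \eqref{eq:init},
\begin{equation}
\mathcal C_j(t)\ge1-\frac mM-\epsilon\quad(1\le j\le m),
\qquad
\mathcal C_j(t)\ge\frac mM-\epsilon\quad(m<j<M)
\label{eq:attain}
\end{equation}
at all times
\begin{equation}
t\ \ge\ T=C_0\,\frac{(1+\gamma)^2}{\gamma g^2}\,M^7\ln\frac M\epsilon .
\label{eq:T}
\end{equation}
\end{theorem}

The proof rests on one property of each sector. Let $P_A$ and $P_B$ project the dark one-particle space onto the arm sites $1,\dots,m$ and the core sites $m+1,\dots,M-1$.

\begin{lemma}\label{lem:dark}
Let $\kappa=2g\sqrt{K_1K_2}<1$. Then $\|P_B\,e^{ih_-t}P_A\|\le\kappa/(1-\kappa)$ for all real $t$ and all $\ell$.
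\end{lemma}

\begin{lemma}\label{lem:bright}
For every initial state and every $j$,
\[
|p_j(t)-p|\le\sqrt M\,\exp\Big(\frac\pi2-\frac{\gamma g^2\,t}{2916\,(1+\gamma)^2M^7}\Big).
\]
\end{lemma}

The lemmas are proved in Appendices B and C. The idea behind Lemma~\ref{lem:dark} is as follows. At $g=0$ the dark eigenvalues are $2\cos\theta$, with $\theta=(2k-1)\pi/(2m)$ in the arm and $\theta=k\pi/(M-m)$ in the core. These two sets are disjoint because $K_1$ is odd. Their distance closes as $N$ grows, however, so a perturbative bound based on that distance would require $g\to0$.

We use instead the function $\cos(2K_1K_2\ell\,\theta)$, which equals $-1$ on the first set and $+1$ on the second. It is a Chebyshev polynomial in $h_-$, so it defines an exactly conserved quantity for every $g$. We show that this quantity stays close to $P_B-P_A$, uniformly in $N$.

\begin{proof}[Proof of Theorem~\ref{th:attain}]
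Since $\hat f_j^\dagger\hat f_{\jb}^\dagger=-\hat a_j^\dagger\hat b_j^\dagger$, the state \eqref{eq:init} has all bright and dark modes of the core full, and those of the arms empty. Thus $p=1-m/M$.

Here $\kappa=\epsilon/8$, so the bound in Lemma~\ref{lem:dark} is at most $\eta=\epsilon/7$. At all times, therefore, $q_j\le\eta^2$ in the arms and $1-q_j\le\eta^2$ in the core. In both cases $w_0w_2\le\eta^2$, and Eq.~\eqref{eq:conc} gives
\[
\mathcal C_j\ge p_j-3\eta\quad(j\le m),\qquad \mathcal C_j\ge1-p_j-3\eta\quad(m<j<M).
\]
For a suitable $C_0$, Lemma~\ref{lem:bright} gives $|p_j-p|\le\epsilon/2$ when $t\ge T$. Since $3\eta<\epsilon/2$, Eq.~\eqref{eq:attain} follows.
\end{proof}

Both branches of the bound \eqref{eq:bound} are attained to within $\epsilon$. For $K_1>K_2$ the arms reach $1-m/M$, and the available ratios $m/M$ are dense in $(0,1/2)$. The example in Sec.~1 is $K_1=99$, $K_2=1$. For $K_1=K_2=1$, \emph{every} mirror pair reaches $1/2$. The measurement is essential for permanence. At $\gamma=0$ the finite chain would return arbitrarily close to the product state \eqref{eq:init} at arbitrarily late times.

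\subsection*{7. Exact Entanglement between the Two Halves}

The concurrence sees only two sites at a time. We now compute the entanglement between the whole left half and the whole right half, for any chain \eqref{eq:H}, including the uniform one.

The entanglement of formation $E_F$ is the least average entanglement entropy over all pure-state decompositions. The entanglement cost $E_C$ is the number of Bell pairs per copy needed to prepare the state by local operations and classical communication. It equals $\lim_{s\to\infty}E_F(\hat\rho^{\otimes s})/s$ \cite{Hayden}. We measure entropies in bits, and we order the left creation operators before the right ones. Let
\begin{equation}
\hat\Delta=\sum_{j<M}(\hat n_j-\hat n_{\jb})
\end{equation}
be the particle imbalance.

\begin{theorem}\label{th:cost}
Let $\hat\rho(0)=\hat\rho_+\otimes|D\rangle\langle D|$, where $\hat\rho_+$ is any state of $\nue$ bright fermions and $|D\rangle$ is a Slater determinant of $\nuo$ dark fermions. Put $\Nf=\nue+\nuo$ and $\lambda=\nue-\nuo$. At all times,
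\begin{equation}
E_F(\hat\rho(t))\ \ge\ E_C(\hat\rho(t))\ \ge\ \langle\hat\Delta^2\rangle_t .
\label{eq:lower}
\end{equation}
For $\hat\rho_\infty(t)$ the three quantities are equal and independent of time:
\begin{equation}
E_F=E_C=\langle\hat\Delta^2\rangle=\frac{\Nf(N-\Nf)+\lambda(\lambda-1)}{N+1}.
\label{eq:cost}
\end{equation}
The three quantities in Eq.~\eqref{eq:lower} converge to this value as $t\to\infty$.
\end{theorem}

The proof is in Appendices D and E. Since $\langle\hat\Delta\rangle=0$ in these states, the entanglement cost is a variance that can be read from site-resolved images. For a pure Slater determinant, a lower bound on the entropy in terms of the number variance is due to Klich \cite{Klich}. In Eq.~\eqref{eq:lower} the bright state may be mixed and far from Gaussian.

\paragraph{Purely bright initial states.}
The initial states of Ref.~\cite{Saha} have $\lambda=\Nf$, so their steady state has
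\begin{equation}
E_C=\Nf\,\frac{N-1}{N+1}.
\end{equation}
Each fermion thus contributes almost one ebit, even in the dilute limit. At fixed $\Nf$, the sum of the entanglements of formation of all mirror pairs is only $O(N^{-1}\log N)$, so the pairwise description misses nearly all of it. On the other hand, for $\nuo=0$ Appendix E gives $\langle\hat\Delta^2\rangle=\Nf-\langle\hat n_c\rangle$. The initial state therefore has at least $\Nf-1$ ebits already, and the dynamics creates less than one.

\paragraph{Product initial states.}
A mirror-symmetric Fock state satisfies the hypothesis of Theorem~\ref{th:cost} with $\lambda\in\{0,1\}$. Its entanglement grows from zero to
\begin{equation}
E_C=\frac{\Nf(N-\Nf)}{N+1},
\label{eq:created}
\end{equation}
which is $(N-1)/4$ for $\Nf=(N\pm1)/2$. The ground state of the uniform chain also has $\lambda\in\{0,1\}$ and leads to the same value. In that case $\hat\rho_\infty$ is strictly stationary.

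No Fock state of $\Nf$ fermions can exceed Eq.~\eqref{eq:created} by half an ebit. To see this, note that a Fock state is a product of pair factors $1$, $\hat a_j^\dagger\hat b_j^\dagger$, or $(\hat a_j^\dagger\pm\hat b_j^\dagger)/\sqrt2$, and a factor for the center. Projecting it onto definite bright occupations leaves definite dark occupations. Hence $\hat\rho_\infty(t)$ is a mixture of states covered by Eq.~\eqref{eq:cost}. By convexity, its $E_F$ exceeds Eq.~\eqref{eq:created} by at most $\langle\hat{\mathcal Q}^2-\hat{\mathcal Q}\rangle/(N+1)$. By Eq.~\eqref{eq:Q}, the numerator is the initial number of singly occupied pairs, which is at most $(N-1)/2$.

\paragraph{Extraction of Bell pairs.}
We do not claim that all of $E_C$ is distillable, but an extensive part of Eq.~\eqref{eq:created} is. Apply the same one-particle rotation on both halves, so that each dark mode is either full or empty. Call the rotated left and right modes $\hat l_\alpha$ and $\hat r_\alpha$. Group the indices into blocks of two with equal dark occupation, and let each party count its fermions in each block.

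In a block $\{1,2\}$ of $\hat\rho_\infty$, the outcome $(1,1)$ can arise only from $\hat a_1^\dagger\hat a_2^\dagger|0\rangle$ or $\hat b_1^\dagger\hat b_2^\dagger|0\rangle$. It leaves the exact singlet $(\hat l_1^\dagger\hat r_2^\dagger-\hat l_2^\dagger\hat r_1^\dagger)|0\rangle/\sqrt2$. Its probability is $\nue(\nue-1)/[2M(M-1)]$ in a dark-empty block. In a dark-full block, $\nue$ is replaced by $M-\nue$. For a symmetric half-filled Fock state, a single copy of the late-time state therefore yields $N/32+O(1)$ heralded singlets on average.

\subsection*{8. Conclusion}

Measuring one site of a mirror-symmetric chain can create permanent long-range entanglement from a product state. We found the optimal trade-off between the number of mirror pairs and their concurrence, and we attained it by changing four bonds of the uniform chain. We also found the exact entanglement cost between the halves, which is extensive even when the conserved charge is zero. Both effects come from the difference between a dark sector that stays pure and a bright sector that becomes maximally mixed.

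Some questions remain open. The preparation time \eqref{eq:T} is a crude upper bound, far above the linear time of pulsed schemes \cite{Dutta24}, and we have not determined its true scaling. Permanence relies on exact mirror symmetry and on the absence of interactions. Finally, Eq.~\eqref{eq:cost} does not cover a mixed dark sector, such as the maximally mixed state of a general charge sector.

\appendix

\subsection*{Appendix A. Proof of Theorem~\ref{th:limit}}

Let $\mathcal L_+$ be the generator \eqref{eq:Dyn} on $\mathcal F_+$. In the Hilbert--Schmidt inner product,
\[
\mathrm{Re}\langle\hat X,\mathcal L_+\hat X\rangle=-\gamma\|[\hat n_c,\hat X]\|_2^2 ,
\]
so $e^{t\mathcal L_+}$ is a contraction. If $\mathcal L_+\hat X=i\omega\hat X$ with $\omega$ real and $\hat X\neq0$, then $[\hat n_c,\hat X]=0$ and $[\hat H_+,\hat X]=-\omega\hat X$. We propagate the first condition along the chain, as in the one-particle proof of Ref.~\cite{Saha} and in local controllability arguments \cite{Burgarth}.

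Let $\mathfrak a$ be the set of $M\times M$ matrices $F$ for which $\sum F_{ij}\hat a_i^\dagger\hat a_j$ commutes with $\hat X$. It is a complex Lie algebra, and it contains the matrix unit $E_{MM}$. By the Jacobi identity it is invariant under $F\mapsto[h_+,F]$.

Suppose that $\mathfrak a$ contains $E_{kk'}$ for all $k,k'\ge j$, where $j\ge2$. Up to elements of $\mathfrak a$, the matrix $[h_+,E_{jj}]$ is a nonzero multiple of $E_{j-1,j}-E_{j,j-1}$. The commutator of the latter with $E_{jj}$ is $E_{j-1,j}+E_{j,j-1}$. Hence $E_{j-1,j}$ and $E_{j,j-1}$ belong to $\mathfrak a$. Further commutators give $E_{kk'}$ for all $k,k'\ge j-1$.

By induction, $\hat X$ commutes with every $\hat a_i^\dagger\hat a_j$. The terms with $i=j$ make it diagonal in the occupation basis. The other terms make it constant at fixed particle number. Thus $\hat X$ is a combination of the $\hat P_k$, and $\omega=0$.

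A contraction semigroup has no nontrivial Jordan blocks at imaginary eigenvalues, and each $\Tr[\hat P_k\hat X]$ is conserved. Therefore $e^{t\mathcal L_+}\hat X\to\sum_k\Tr[\hat P_k\hat X]\,\hat P_k/d_k$ for every $\hat X$. Taking the tensor product with the dark unitary evolution gives Eq.~\eqref{eq:limit}. \qed

\subsection*{Appendix B. Confinement of the Dark Sector}

We prove Lemma~\ref{lem:dark}. Let $e_j$ be the site basis, and write $h_-=h_0+gV$ with $V=e_me_{m+1}^\dagger+e_{m+1}e_m^\dagger$. The matrix $h_0$ does not couple the arm to the core. Define the Chebyshev matrices $U_r$, for all integers $r$, by
\[
U_{-1}=0,\qquad U_0=\mathbb I,\qquad U_{r+1}=h_0U_r-U_{r-1}.
\]
The Chebyshev polynomials $T_s$ of the first kind satisfy $T_s(h_0/2)=(U_s-U_{s-2})/2$.

\paragraph{The decoupled chain.}
In the arm, the recurrence gives the following vectors $U_re_m$ for $r=0,\dots,2m-1$:
\[
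e_m,\ e_{m-1},\ \dots,\ e_2,\ \sqrt2\,e_1,\ e_2,\ \dots,\ e_m,\ 0 .
\]
The sequence then repeats with the opposite sign. In the core, the vectors $U_re_{m+1}$ are
\[
e_{m+1},\ \dots,\ e_{M-1},\ 0,\ -e_{M-1},\ \dots,\ -e_{m+1},\ 0,
\]
and they repeat with period $2(M-m)$.

Put $\tau=2K_1K_2\ell$. This is $K_1$ times $2m$, and also $K_2$ times $2(M-m)$. Summing over any $\tau$ consecutive values of $r$, we obtain
\begin{align}
\sum_r(U_re_m)(U_re_m)^\dagger&=2K_1P_A, &
\sum_r|e_m^\dagger U_re_m|&=2K_1,\label{eq:frameA}\\
\sum_r(U_re_{m+1})(U_re_{m+1})^\dagger&=2K_2P_B, &
\sum_r|e_{m+1}^\dagger U_re_{m+1}|&=2K_2.\label{eq:frameB}
\end{align}
The two sequences span the arm and the core, and the $U_r$ commute with each other. Hence $U_{r+\tau}$ equals $(-1)^{K_1}U_r$ on the arm and $U_r$ on the core. Since $K_1$ is odd,
\begin{equation}
T_\tau(h_0/2)=P_B-P_A=:Z .
\end{equation}

\paragraph{The coupled chain.}
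For a unit vector $\psi$, let $u(s)=T_s(h_-/2)\psi$. Then $u(1)=h_-\psi/2$ and $u(s+1)=h_0u(s)-u(s-1)+gVu(s)$. Define $x(s)=u_m(s)$ and $y(s)=u_{m+1}(s)$ for $1\le s<\tau$, together with $x(0)=\psi_m/2$ and $y(0)=\psi_{m+1}/2$. Solving the recurrence gives, for $0\le s\le\tau$,
\begin{equation}
u(s)=T_s(h_0/2)\psi+g\sum_{s'=0}^{s-1}U_{s-1-s'}\big[\,y(s')\,e_m+x(s')\,e_{m+1}\big].
\label{eq:duhamel}
\end{equation}

Take the components $m$ and $m+1$ of this equation, and then the Euclidean norm over $0\le s<\tau$. The first term is bounded by the left identities in Eqs.~\eqref{eq:frameA} and \eqref{eq:frameB}. The second term is a convolution, which is bounded by the right identities and Young's inequality. The result is
\[
\|x\|\le\sqrt{2K_1}\,\|P_A\psi\|+2gK_1\|y\|,\qquad
\|y\|\le\sqrt{2K_2}\,\|P_B\psi\|+2gK_2\|x\| .
\]
With $\xi_1=\|x\|/\sqrt{2K_1}$ and $\xi_2=\|y\|/\sqrt{2K_2}$, these inequalities read $\xi_1\le\|P_A\psi\|+\kappa\xi_2$ and $\xi_2\le\|P_B\psi\|+\kappa\xi_1$. Hence $(\xi_1^2+\xi_2^2)^{1/2}\le1/(1-\kappa)$.

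Now set $s=\tau$ in Eq.~\eqref{eq:duhamel} and use the left identities again:
\[
\|u(\tau)-Z\psi\|^2\le g^2\big(2K_1\|y\|^2+2K_2\|x\|^2\big)=\kappa^2(\xi_1^2+\xi_2^2).
\]
Thus $\|T_\tau(h_-/2)-Z\|\le\kappa/(1-\kappa)$. The matrix $T_\tau(h_-/2)$ commutes with $W=e^{ih_-t}$, so $\|[Z,W]\|\le2\kappa/(1-\kappa)$. The lemma follows from $P_B[Z,W]P_A=2P_BWP_A$. \qed

\subsection*{Appendix C. Relaxation Time of the Bright Sector}

We prove Lemma~\ref{lem:bright}. Write $h=h_+$. Its bonds equal $1$, except for $\sqrt2$ at both ends and $g<1$ between the sites $m$ and $m+1$. The positive vector $v=(1,\sqrt2,\dots,\sqrt2,1)$ satisfies $hv\le2v$ entrywise, so $\|h\|\le2$.

\paragraph{A bound from the central site.}
We claim that, for every real $E$ and every $y\in\mathbb C^M$,
\begin{equation}
\|y\|\le\Lambda\big(|y_M|+\|(h-E)y\|\big),\qquad\Lambda=9M^3/g .
\label{eq:obs}
\end{equation}
For $|E|>2$ we have $\|(h-E)y\|\ge\|(h-2\,\mathrm{sgn}E)y\|$, so we may assume $|E|\le2$. Put $r=(h-E)y$ and $\delta=|y_M|+\|r\|$.

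Consider the recurrence $z_{i+1}=Ez_i-z_{i-1}+r'_i$, where the $r'_i$ are distinct entries of $r$. Its fundamental solution is the Chebyshev polynomial of the second kind at $E/2$, whose modulus at degree $i$ is at most $i+1$. For $i\le M$, therefore,
\[
|z_i|\le M\big(|z_0|+|z_1|\big)+M^{3/2}\|r\| .
\]
The sequence $(\sqrt2y_M,\,y_{M-1},\dots,y_{m+1},\,gy_m)$ obeys such a recurrence. The last row of $r=(h-E)y$ gives $|y_{M-1}|\le\sqrt2\,\delta$, so all terms of this sequence have modulus at most $4M^{3/2}\delta$. The sequence $(gy_{m+1},\,y_m,\dots,y_2,\,\sqrt2y_1)$ also obeys such a recurrence, so its terms have modulus at most $9M^{5/2}\delta/g$. Summing the squares proves Eq.~\eqref{eq:obs}.

\paragraph{A resolvent bound.}
Let $\Pi=e_Me_M^\dagger$. The matrix $G_{ij}=\langle\hat a_j^\dagger\hat a_i\rangle$ obeys the closed equation
\[
\dot G=\mathcal G(G),\qquad\mathcal G(X)=i[h,X]-\gamma[\Pi,[\Pi,X]].
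\]
We restrict $\mathcal G$ to traceless matrices, with the Hilbert--Schmidt norm. Take such an $X$ with $\|X\|_2=1$ and a real $\omega$, and put
\[
s=\|\mathcal G(X)-i\omega X\|_2,\qquad d=\|[\Pi,X]\|_2,\qquad R=[h,X]-\omega X .
\]
Since $\mathrm{Re}\langle X,\mathcal G(X)\rangle=-\gamma d^2$, we have $\gamma d^2\le s$. Also $\|R\|_2\le s+\gamma d$.

Let $f=X_{MM}$ and $Y=X-f\,\mathbb I$. Then $\|Y\|_2\ge1$ and $\|Ye_M\|\le d$. The entry $[h,X]_{MM}=\sqrt2\,(X_{M-1,M}-X_{M,M-1})$ has modulus at most $2d$, so $|\omega f|\le\|R\|_2+2d$.

Let $\varphi_k$ be an orthonormal eigenbasis of $h$, with eigenvalues $E_k$. Apply Eq.~\eqref{eq:obs} to $y=Y^\dagger\varphi_k$ with $E=E_k-\omega$, and sum in quadrature over $k$. Since $[h,Y]-\omega Y=R+\omega f\,\mathbb I$, this gives
\[
1\le\|Y\|_2\le\Lambda\big(d+\|R\|_2+\sqrt M\,|\omega f|\big)\le3\Lambda\sqrt M\,\big[s+(1+\gamma)d\big].
\]
At least one of $s$ and $(1+\gamma)\sqrt{s/\gamma}$ is therefore at least $1/(6\Lambda\sqrt M)$. In either case
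\begin{equation}
s\ \ge\ \Gamma:=\frac{\gamma}{36(1+\gamma)^2\Lambda^2M}=\frac{\gamma g^2}{2916\,(1+\gamma)^2M^7}.
\end{equation}

We now use Theorem 1.3 of Wei \cite{Wei}, which in finite dimension states the following. If $\mathrm{Re}\langle X,\mathcal G(X)\rangle\le0$ and $\|\mathcal G(X)-i\omega X\|\ge\Gamma\|X\|$ for all $X$ and all real $\omega$, then $\|e^{t\mathcal G}\|\le e^{\pi/2-\Gamma t}$ for $t\ge0$. The matrix $G(0)-p\,\mathbb I$ is traceless and has Hilbert--Schmidt norm at most $\sqrt M$. Since $\mathcal G(\mathbb I)=0$ and $p_j=G_{jj}$, the lemma follows. \qed

\subsection*{Appendix D. An Entropy Inequality for an Empty Dark Sector}

Theorem~\ref{th:cost} uses the following tool. It is related to the entropy bounds for fermionic reduced density matrices in Refs.~\cite{CLR,Christiansen,Visconti}. The proof combines two known ideas. One is the rotation between two copies of a fermionic state \cite{Bravyi}, which has also been used to express purities \cite{Braccia}. The other is to differentiate a norm inequality to obtain an entropy inequality \cite{Gross}.

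\begin{lemma}\label{lem:ent}
Let $\hat l_\alpha,\hat r_\alpha$ be finitely many fermionic modes. Put $\hat a_\alpha=(\hat l_\alpha+\hat r_\alpha)/\sqrt2$, $\hat b_\alpha=(\hat l_\alpha-\hat r_\alpha)/\sqrt2$, and $\hat{\mathcal K}=\sum_\alpha\hat a_\alpha^\dagger\hat a_\alpha$. Suppose that a unit vector $\Psi$ has definite fermion parity and satisfies $\hat b_\alpha\Psi=0$ for all $\alpha$. Then its reduced state on the $l$ modes has entropy $S(\Psi)\ge\langle\Psi|\hat{\mathcal K}|\Psi\rangle$.
\end{lemma}

\begin{proof}
Write $\Psi=\hat O|0\rangle$ with $\hat O=\sum_{u,v}X_{uv}\,\hat l_u^\dagger\hat r_v^\dagger$. Here $u$ and $v$ are sets of modes, and $\hat l_u^\dagger$, $\hat r_v^\dagger$ are ordered products. The reduced state is $XX^\dagger$. We write $X=X(\Psi)$ and denote Schatten norms by $\|\cdot\|_q$.

Take two mutually anticommuting copies of all modes, and let $\Psi^{(2)}=\hat O_1\hat O_2|0\rangle$. Let $\hat W$ be the unitary that fixes the vacuum and the $r$ modes, and maps $\hat l_{1\alpha}^\dagger\mapsto\hat l_{2\alpha}^\dagger$ and $\hat l_{2\alpha}^\dagger\mapsto-\hat l_{1\alpha}^\dagger$. Then
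\[
\hat W\,\hat l_{1u}^\dagger\hat r_{1v}^\dagger\hat l_{2u'}^\dagger\hat r_{2v'}^\dagger|0\rangle
=(-1)^{|u'|+|u||u'|+|v|(|u|+|u'|)}\;\hat l_{1u'}^\dagger\hat r_{1v}^\dagger\hat l_{2u}^\dagger\hat r_{2v'}^\dagger|0\rangle .
\]
This term contributes to $\langle\Psi^{(2)}|\hat W|\Psi^{(2)}\rangle$ only if $X_{uv}$ and $X_{u'v}$ are both nonzero. Definite parity then forces $|u|\equiv|u'|$ modulo $2$, so the sign is $+1$. Therefore
\begin{equation}
\langle\Psi^{(2)}|\hat W|\Psi^{(2)}\rangle=\sum X_{uv}\,\overline{X_{u'v}}\,X_{u'v'}\,\overline{X_{uv'}}=\|X\|_4^4 .
\end{equation}

The vector $\Psi^{(2)}$ contains only $a$ fermions, so we may compress $\hat W$ to the space with no $b$ fermions. The compression acts on creation operators by
\[
\hat a_{1\alpha}^\dagger\mapsto\tfrac12\big(\hat a_{1\alpha}^\dagger+\hat a_{2\alpha}^\dagger\big),\qquad
\hat a_{2\alpha}^\dagger\mapsto\tfrac12\big(\hat a_{2\alpha}^\dagger-\hat a_{1\alpha}^\dagger\big).
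\]
This is $2^{-1/2}$ times a rotation. The compressed operator is thus $2^{-(\hat{\mathcal K}_1+\hat{\mathcal K}_2)/2}$ times a unitary that commutes with $\hat{\mathcal K}_1+\hat{\mathcal K}_2$. By the Cauchy--Schwarz inequality,
\begin{equation}
\|X(\Psi)\|_4\le\big\|2^{-\hat{\mathcal K}/4}\Psi\big\| .
\label{eq:four}
\end{equation}
This inequality is homogeneous. It holds for every vector of definite parity that the $\hat b_\alpha$ annihilate, and $\hat{\mathcal K}$ preserves these conditions. We also have $\|X(\Psi)\|_2=\|\Psi\|$.

Fix $0<\theta<1$, and define $q$ by $1/q=(1-\theta)/2+\theta/4$. We use the three-lines theorem for Schatten norms \cite{Beigi}. For a matrix function $F$ that is bounded and holomorphic on the strip $0\le\mathrm{Re}\,z\le1$, it states that
\[
\|F(\theta)\|_q\le\Big(\sup_{\mathrm{Re}\,z=0}\|F(z)\|_2\Big)^{1-\theta}\Big(\sup_{\mathrm{Re}\,z=1}\|F(z)\|_4\Big)^{\theta}.
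\]
Take $F(z)=X\big(2^{(z-\theta)\hat{\mathcal K}/4}\Psi\big)$. Both suprema are at most $\|2^{-\theta\hat{\mathcal K}/4}\Psi\|$, the second by Eq.~\eqref{eq:four}. Moreover, $\log_2\|X(\Psi)\|_q=-\theta S_{q/2}/4$, where $S_{q/2}$ is the R\'enyi entropy of the reduced state. Hence
\[
S_{q/2}\ \ge\ -\frac2\theta\log_2\big\langle\Psi\big|2^{-\theta\hat{\mathcal K}/2}\big|\Psi\big\rangle .
\]
Letting $\theta\to0$ proves the lemma.
\end{proof}

\subsection*{Appendix E. Proof of Theorem~\ref{th:cost}}

At time $t$ the state is $\hat\rho_+(t)\otimes|D(t)\rangle\langle D(t)|$, and $|D(t)\rangle$ is still a Slater determinant. The state $\hat\rho_\infty(t)$ has the same form, with $\hat\rho_+=\hat P_{\nue}/d_{\nue}$.

Apply the same one-particle unitary to the modes $\hat f_j$ and to the modes $\hat f_{\jb}$, for $j<M$. We choose it so that the dark modes $\alpha\le\nuo$ are full and the others are empty. Call the new left and right modes $\hat l_\alpha$ and $\hat r_\alpha$, and define $\hat a_\alpha,\hat b_\alpha$ from them as in Lemma~\ref{lem:ent}. Set
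\begin{equation}
\hat{\mathcal K}_D=\sum_{\alpha\le\nuo}\hat a_\alpha\hat a_\alpha^\dagger+\sum_{\alpha>\nuo}\hat a_\alpha^\dagger\hat a_\alpha .
\end{equation}

\paragraph{The imbalance.}
We have $\hat\Delta=\sum_\alpha(\hat a_\alpha^\dagger\hat b_\alpha+\hat b_\alpha^\dagger\hat a_\alpha)$. The dark vectors $\hat b_\alpha|D(t)\rangle$ with $\alpha\le\nuo$ and $\hat b_\alpha^\dagger|D(t)\rangle$ with $\alpha>\nuo$ are orthonormal, and the remaining terms vanish. Hence
\begin{equation}
\langle\hat\Delta^2\rangle=\langle\hat{\mathcal K}_D\rangle .
\end{equation}
For $\nuo=0$ this equals $\Nf-\langle\hat n_c\rangle$. In $\hat\rho_\infty(t)$ it equals $\nuo(1-p)+(M-1-\nuo)p$, with $p=\nue/M$. Substituting $\nue=(\Nf+\lambda)/2$ and $\nuo=(\Nf-\lambda)/2$ gives the right side of Eq.~\eqref{eq:cost}.

\paragraph{The lower bound.}
Let $\Psi$ be any unit vector in the support of $s$ copies of the state. We regard the copies as one fermionic system. Moving all left creation operators before all right ones produces the sign $(-1)^{\sum_{i<i'}R_iL_{i'}}$, where $L_i$ and $R_i$ are the left and right particle numbers of copy $i$. On the support, $R_i=\Nf-L_i$. The sign is therefore a unitary acting on the left alone, and it does not change the entanglement.

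Let the left party measure the central occupation in every copy. By concavity of the entropy of the right half, $S(\Psi)\ge\sum_x\pi_xS(\Psi_x)$, where $\pi_x$ is the probability of the outcome $x$. In $\Psi_x$ the central sites have definite occupations and can be dropped. The remaining vector has a definite particle number, and hence a definite parity.

In every copy, exchange $\hat l_\alpha\leftrightarrow\hat l_\alpha^\dagger$ and $\hat r_\alpha\leftrightarrow\hat r_\alpha^\dagger$ for $\alpha\le\nuo$. The new left modes generate the same operator algebra, so the entropy is unchanged. The parity remains definite. All new dark annihilation operators annihilate $\Psi_x$, and the new bright number operator is $\sum_{i=1}^s\hat{\mathcal K}_D^{(i)}$. This operator commutes with the central occupations, so Lemma~\ref{lem:ent} gives
\[
S(\Psi)\ \ge\ \sum_x\pi_x\Big\langle\Psi_x\Big|\sum_i\hat{\mathcal K}_D^{(i)}\Big|\Psi_x\Big\rangle
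=\Big\langle\Psi\Big|\sum_i\hat{\mathcal K}_D^{(i)}\Big|\Psi\Big\rangle .
\]
Every vector in a pure-state decomposition lies in the support. Averaging over the decomposition gives $E_F(\hat\rho^{\otimes s})\ge s\langle\hat{\mathcal K}_D\rangle$ for every $s$. Together with the general inequality $E_C\le E_F$, this proves Eq.~\eqref{eq:lower}. The same argument applies to $\hat\rho_\infty(t)$.

\paragraph{The upper bound.}
The state $\hat P_{\nue}/d_{\nue}$ is a uniform mixture of states with definite occupations of the modes $\hat a_\alpha$ and $\hat f_c$. Combined with $|D(t)\rangle$, each of these is a Slater determinant in which every pair $\alpha$ is empty, full, or in one of the states $(\hat l_\alpha^\dagger\pm\hat r_\alpha^\dagger)|0\rangle/\sqrt2$. Its entanglement entropy is the number of singly occupied pairs, which is its eigenvalue of $\hat{\mathcal K}_D$. Thus $E_F(\hat\rho_\infty(t))\le\langle\hat{\mathcal K}_D\rangle$, and Eq.~\eqref{eq:cost} follows.

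Finally, $E_F$ is uniformly continuous in finite dimension \cite{Nielsen}. By Theorem~\ref{th:limit}, the two outer quantities in Eq.~\eqref{eq:lower} converge to the value \eqref{eq:cost}, and so does $E_C$. \qed

\end{document}
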